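# Unimodality of $q$-peak polynomials and strong $q$-log-concavity of $q$-descent polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaetz and Gao proved that the inversion enumerator of the permutations with a given peak set is palindromic. We prove that it is also unimodal. This follows from a positive formula, obtained from a shifted analogue of the rigged-configuration bijection. For descent sets we prove a two-parameter inequality that contains both their strong $q$-log-concavity theorem and their conjecture. We also prove a multivariate form of the related conjecture of Lee, Lesnevich and Precup.

## 1. Introduction

For $\pi\in\mathfrak S_n$, let $\operatorname{inv}\pi$ be its number of inversions and $\operatorname{Des}\pi$ its descent set. For a set $D$, put $\operatorname{Peak}D=\{i\ge2: i\in D,\ i-1\notin D\}$, and write $\operatorname{Peak}\pi=\operatorname{Peak}(\operatorname{Des}\pi)$. Define
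$$P_S(n,q)=\sum_{\pi\in\mathfrak S_n,\ \operatorname{Peak}\pi=S}q^{\operatorname{inv}\pi},\qquad D_S(n,q)=\sum_{\pi\in\mathfrak S_n,\ \operatorname{Des}\pi=S}q^{\operatorname{inv}\pi}.$$
We write ${n\brack k}$ for the Gaussian coefficient and $(-q;q)_k=(1+q)\cdots(1+q^k)$. The notation $f\preceq g$ means that $g-f$ has nonnegative coefficients. A sequence $(f_k)$ is *strongly $q$-log-concave* if it has no internal zeros and $f_{k-1}f_{l+1}\preceq f_kf_l$ for all $k\le l$.

### Previous results

**Peaks.** Gaetz and Gao [GG, Theorem 8 and Corollary 10] gave an alternating formula for $P_S(n,q)$ and proved that $P_S(n,q)=q^{\binom n2}P_S(n,1/q)$. The unimodality of $P_\emptyset(n,q)=(-q;q)_{n-1}$ is a classical theorem of Dynkin and Hughes; see [S1].

**Descents.** Let $S\neq\emptyset$ and $m=\max S$. By [GG, Theorems 5 and 6],
$$D_S(n,q)=\sum_{k=1}^m a_k{n-m\brack k}=\sum_{k=1}^m b_k{n-k\brack m-k+1}.$$
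Here $a_k$ and $b_k$ enumerate, by inversions, permutations with descent set $S$. For $a_k$ these are the $\pi\in\mathfrak S_{m+k}$ with $\pi_{m+k}\le m$. For $b_k$ they are the $\pi\in\mathfrak S_{m+1}$ with $\pi_{m+1}=k$. Put $a_0=0$.

Gaetz and Gao proved that $(b_k)$ is strongly $q$-log-concave and conjectured the same for $(a_k)$ [GG, Conjecture 7]. The specialization $q=1$ is due to Bencs [Be]. The case $S=\{m\}$ amounts to the theorem of Butler [Bu] and Krattenthaler [Kr] on Gaussian coefficients. Liang and Sagan [LS] proved that $D_S(n,1)$ is log-concave in $n$.

**Restricted inversions.** Given a function $h$ with $h(i)>i$, let
$$\operatorname{Inv}_h\pi=\{(i,j): i<j\le \min(n,h(i)),\ \pi_i>\pi_j\}.$$
Descents are the case $h(i)=i+1$. Lee, Lesnevich and Precup [LLP] introduced two generalizations of $(b_k)$ to this setting. They proved log-concavity at $q=1$ and conjectured that both sequences are strongly $q$-log-concave [LLP, §5].

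To my knowledge, both conjectures were open, and unimodality of $P_S(n,q)$ for general $S$ was not known.

### New results

**Theorem 1.** *For all $n\geq1$ and all $S$, the polynomial $P_S(n,q)$ is unimodal. More precisely, it is an explicit sum, given in Theorem 5, of unimodal products with nonnegative coefficients, each palindromic about $\frac12\binom n2$.*

Unimodality cannot be strengthened to log-concavity, since $P_\emptyset(4,q)$ has coefficients $1,1,1,2,1,1,1$.

For $n>m=\max S$ and $r\ge0$, put
$$B(n,r)=\sum_{\pi\in\mathfrak S_n,\ \operatorname{Des}\pi=S,\ \pi_n=n-r}q^{\operatorname{inv}\pi}.$$

**Theorem 2.** *Let $m<n\le n'$ and $0\le r\le r'$. Let $\alpha,\beta\ge0$ be integers with $2\alpha\le n'-n$ and $2\beta\le r'-r$. Then*
$$B(n,r)\,B(n',r')\preceq q^t\,B(n+\alpha,r+\beta)\,B(n'-\alpha,r'-\beta)$$
*for every integer $t$ with $0\le t\le\beta(n'-n)+\alpha(r'-r)-2\alpha\beta$. In general this range of $t$ cannot be enlarged.*

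**Corollary 3.** *The Gaetz–Gao conjecture holds. More strongly,*
$$a_{k-1}a_{l+1}\preceq q^ta_ka_l\qquad(1\le k\le l,\quad 0\le t\le 2(l-k+1)).$$
*The sequence $(D_S(n,q))_{n>m}$ is also strongly $q$-log-concave.*

The case $n=n'=m+1$ of Theorem 2 is the Gaetz–Gao inequality for $(b_k)$.

Finally, let $e_j(\pi)=\#\{i<j:\pi_i>\pi_j\}$, so that $\operatorname{inv}\pi=\sum_je_j(\pi)$.

**Theorem 4.** *Fix $h$, $n$, a set $J$ of pairs, and a position $v\le n$ with $h(v)\ge n$. Put*
$$H_k=\sum_{\pi\in\mathfrak S_n,\ \operatorname{Inv}_h\pi=J,\ \pi_v=k}x_1^{e_1(\pi)}\cdots x_n^{e_n(\pi)}.$$
*Then $(H_k)$ has no internal zeros, and $H_{k-1}H_{l+1}\preceq H_kH_l$ for all $k\le l$.*

Setting every $x_i=q$ proves both parts of the Lee–Lesnevich–Precup conjecture. In their notation, the sequence $(t_k)$ is the case $n=\mathbf j(J)$, $v=\mathbf t(J)$, where $h(v)>n$ by definition. Their sequence $(b_k)$ is the case $v=n=h(\mathbf m(J))$.

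## 2. Peak polynomials

The construction in this section is modelled on the rigged configurations of Kerov, Kirillov and Reshetikhin for ordinary tableaux [KR]. The idea of deducing unimodality from a formula of this kind is due to O'Hara [O] and Kirillov [Ki].

### 2.1. The formula

Let $\lambda=(\lambda_1>\dots>\lambda_\ell>0)$ be a strict partition of $n$, with $\lambda_a=0$ for $a>\ell$. For an integer array $\nu=(\nu_{a,j})_{a\ge0,\,j\ge1}$, define
$$Z_{a,j}=-1+\sum_{t\le j}(\nu_{a-1,t}-2\nu_{a,t}+\nu_{a+1,t}),\qquad N_{a,j}=\nu_{a,j}-\nu_{a,j+1},\qquad d_a=\nu_{a-1,a}-\nu_{a,a+1}.$$
Call $\nu$ a *configuration of shape $\lambda$* if the following hold.

- Row $0$ is $(n,0,0,\dots)$.
- For $a\ge1$, we have $\nu_{a,j}=0$ when $j\le a$, and $(\nu_{a,a+1},\nu_{a,a+2},\dots)$ is a partition of $\lambda_{a+1}+\lambda_{a+2}+\cdots$.
- $Z_{a,j}\ge0$ whenever $1\le a\le\ell$ and $j>a$.

Its weight is
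$$W_\nu=q^{c(\nu)}\prod_{a}(-q;q)_{d_a-1}\prod_{a,j}{Z_{a,j}+N_{a,j}\brack N_{a,j}},\qquad 2c(\nu)=\binom n2-\sum_a\binom{d_a}2-\sum_{a,j}Z_{a,j}N_{a,j},$$
where $1\le a\le\ell$ and $j>a$. We shall see that $d_a\ge1$ and that $c(\nu)$ is a nonnegative integer.

In a standard shifted tableau, $i$ is a descent if $i+1$ lies in a lower row than $i$. Let $g_{\lambda,S}$ be the number of standard shifted tableaux of shape $\lambda$ whose descent set has peak set $S$.

**Theorem 5.** *We have*
$$P_S(n,q)=\sum_\lambda g_{\lambda,S}\sum_\nu W_\nu,$$
*where $\lambda$ runs over the strict partitions of $n$ and $\nu$ over the configurations of shape $\lambda$.*

*Proof of Theorem 1 from Theorem 5.* Gaussian coefficients and the polynomials $(-q;q)_k$ are palindromic and unimodal with nonnegative coefficients. Products of such polynomials have the same properties. See [S1] for these classical facts. The definition of $c(\nu)$ centres every $W_\nu$ at $\frac12\binom n2$, so their sum is unimodal. ∎

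For example, take $n=5$ and $S=\{2,4\}$. Only $\lambda=(3,2)$ contributes, with $g_{\lambda,S}=1$. The partition in row $1$ of $\nu$ is $(1,1)$ or $(2)$, and we obtain
$$P_S(5,q)=q^2(1+q)(1+q^2)(1+q^3)+q^3(1+q)^2(1+q^2).$$

### 2.2. Reduction to signed tableaux

A *signed tableau* is a standard shifted tableau with a sign on each entry. Suppose $i$ has row $r'$ and sign $\sigma'$, while $i+1$ has row $r$ and sign $\sigma$. Call $i$ an *ascent* if one of the following holds:
$$(\sigma',\sigma)=(-,+);\qquad \sigma'=\sigma=+\text{ and }r\le r';\qquad \sigma'=\sigma=-\text{ and }r>r'.\tag{1}$$
Otherwise $i$ is a *descent*. Let $\operatorname{maj}T$ be the sum of the descents of $T$.

**Lemma 6.** *With $T$ running over the signed tableaux of shape $\lambda$,*
$$P_S(n,q)=\sum_\lambda g_{\lambda,S}\,2^{-\ell(\lambda)}\sum_Tq^{\operatorname{maj}T}.$$

*Proof.* Let $F_D$ denote the fundamental quasisymmetric functions and $Q_\lambda$ the Schur $Q$-functions. Standardize the tableaux defining $Q_\lambda$ by numbering equal primed letters from top to bottom and equal unprimed letters from left to right. Reading a prime as a minus sign, we get the usual expansion $Q_\lambda=\sum_TF_{\operatorname{Des}T}$.

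We use three results of Stembridge [Ste, §§2–3] on the peak functions $K_S$ of degree $n$:

- The $K_S$, indexed by peak sets, are linearly independent.
- $Q_\lambda=\sum_Sg_{\lambda,S}K_S$.
- The map $\theta:F_D\mapsto K_{\operatorname{Peak}D}$, taken in all degrees, is a ring homomorphism sending the complete symmetric function $h_k$ to $Q_{(k)}$.

The Cauchy identity and RSK give [S2, §7.23]
$$\sum_{\pi\in\mathfrak S_n}F_{\operatorname{Des}\pi}(x)F_{\operatorname{Des}\pi^{-1}}(y)=\sum_{\mu\vdash n}h_\mu(x)m_\mu(y).$$
Apply $\theta$ in the variables $x$. By the Cauchy identity for $Q$-functions [M, III.8], the right side becomes $\sum_\lambda2^{-\ell(\lambda)}Q_\lambda(x)Q_\lambda(y)$. Comparing coefficients of $K_S(x)$ gives
$$\sum_{\operatorname{Peak}\pi=S}F_{\operatorname{Des}\pi^{-1}}=\sum_\lambda g_{\lambda,S}2^{-\ell(\lambda)}Q_\lambda.$$
Now apply the linear map $F_D\mapsto q^{\sum_{i\in D}i}$. The left side becomes $P_S(n,q)$, because $\operatorname{inv}\pi$ and $\operatorname{maj}\pi^{-1}$ are equidistributed on each descent class [FS]. ∎

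### 2.3. States

A *site* is a pair $(a,j)$ with $1\le a\le\ell$ and $j\ge a$, in matrix coordinates. A *state of shape $\lambda$* is a configuration together with a word at each site:

- At a diagonal site $(a,a)$, the word has length $d_a$ and letters $+,-$, which we identify with $\pm1$.
- At an off-diagonal site $(a,j)$, the word consists of $Z_{a,j}$ zeros and $N_{a,j}$ ones.

The empty shape has one state. The next lemma shows in particular that $d_a\ge1$ for every configuration.

**Lemma 7.** *In a state of shape $\lambda$:*

(a) *Every diagonal word is nonempty.*

(b) *The off-diagonal words of row $\ell$ contain no $1$. They are all empty if $\lambda_\ell=1$, and all nonempty otherwise.*

(c) *For $j\ge a+2$, the word at $(a,j)$ is nonempty if a horizontal neighbour contains a $0$ or a vertical neighbour contains a $1$.*

(d) *The word at $(a,a+1)$ is nonempty if $a<\ell$.*

(e) *For large $j$, the word at $(a,j)$ consists of $\lambda_a-\lambda_{a+1}-1$ zeros.*

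*Proof.* Part (a) follows from $2d_a=Z_{a,a+1}+N_{a-1,a}+1$.

For (b), rows $\ell$ and $\ell+1$ of $\nu$ vanish. Hence $N_{\ell,j}=0$, and $Z_{\ell,j}+1$ is the sum of the first $j-\ell+1\ge2$ parts of a partition of $\lambda_\ell$.

Taking second differences in $j$ gives
$$2(Z_{a,j}+N_{a,j})=Z_{a,j-1}+Z_{a,j+1}+N_{a-1,j}+N_{a+1,j}.$$
For $j\ge a+2$ all four terms on the right are nonnegative, which proves (c). For $j=a+1$, the middle two terms are nonnegative, and the outer two sum to $d_a+d_{a+1}-1$. This is positive if $a<\ell$, which proves (d).

Part (e) follows from the row sums of $\nu$. ∎

### 2.4. The deletion walk

The *$+$ end* of a word is its right end, and the *$-$ end* is its left end. Given a state of nonempty shape, a walker starts at $(1,1)$ and carries a sign $\sigma$. Each step from a site $v$ has two parts.

1. **Read.** If $v$ is diagonal, delete the last letter of its word, make this letter the new $\sigma$, and move right. Otherwise delete the letter at the $\sigma$ end, and move right if it is $0$ and down if it is $1$. There is one exception: if $\lambda_\ell=1$, the walker moves right through the empty words of row $\ell$ without deleting anything.

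2. **Record.** Let $v^+$ be the site reached. If it lies in row $1$, do nothing. Otherwise change the word at $v^+-(1,1)$. If that site is diagonal, append $-\sigma$. If it is not, add a letter at the $\sigma$ end: $0$ for a right move and $1$ for a down move.

The quantity $a+j$ increases by one at each step. Thus each word is read at most once and receives at most one record, and the reading comes first if both occur.

By Lemma 7 the walker is never stuck and never moves below row $\ell$. It therefore eventually moves right forever in some row $r$, with a final sign $\sigma$. Let $\lambda^-$ be $\lambda$ with $\lambda_r$ decreased by one. If this makes the last part zero, discard row $\ell$ of sites.

**Lemma 8.** *The walk is a bijection from states of shape $\lambda$ to triples consisting of a row $r$ for which $\lambda^-$ is a strict partition, a sign $\sigma$, and a state of shape $\lambda^-$.*

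*Proof.* For $1\le a<r$, let $j_a>a$ be the column in which the walker leaves row $a$. Put $j_0=1$, and $j_a=\infty$ for $a\ge r$. Decrease $\nu_{a,j_a}$ by one for each $0\le a<r$. For $j>a\geq1$, the resulting changes are
$$\begin{aligned}\Delta Z_{a,j}&=-\chi(j_{a-1}\le j<j_a)+\chi(j_a\le j<j_{a+1}),\\ \Delta N_{a,j}&=-\chi(j_a=j)+\chi(j_a=j+1),\\ \Delta d_a&=-\chi(j_{a-1}=a)+\chi(j_a=a+1),\end{aligned}\tag{2}$$
where $\chi$ is the indicator of a statement.

At every retained site, the negative terms count the deleted letters and the positive terms count the recorded letters. The new values of $Z$ and $N$ are therefore the letter counts of the new words, so they are nonnegative. In particular, the rows of the new array are partitions, and they have the sizes required for $\lambda^-$. Taking $j$ large in $Z_{a,j}\ge0$ shows that $\lambda^-$ is strict. So we obtain a state of shape $\lambda^-$.

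For the inverse, start with such a triple and walk backwards from infinitely far right in row $r$, with sign $\sigma$. The backward step from $v$ is as follows.

- If $v$ is off-diagonal and in row $1$, move left.
- If $v$ is off-diagonal and below row $1$, delete the letter at the $\sigma$ end of the word at $v-(1,1)$. Move left if it is $0$ and up if it is $1$.
- If $v$ is diagonal, stop if $v=(1,1)$. Otherwise delete the last letter $\tau$ at $v-(1,1)$, set $\sigma=-\tau$, and move up.

After each move, restore a letter at the site reached. On the diagonal, append $\sigma$. Off the diagonal, add at the $\sigma$ end a $0$ after a left move and a $1$ after an up move. If row $r$ is new, its off-diagonal words are left empty.

We check that all these deletions are possible. If $r=1$ there are none, so let $r>1$. Then $\lambda^-_{r-1}-\lambda^-_r\ge2$. By Lemma 7(e), the words far to the right in row $r-1$ are nonempty strings of zeros, so the infinite initial part of the walk is well defined. After that, Lemma 7 applies along the path of sites $v-(1,1)$. It gives a nonempty word by (a) on the diagonal, by (d) or (b) next to the diagonal, and by (c) elsewhere. Hence the backward walk reaches $(1,1)$.

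Increase the corresponding entries $\nu_{a,j_a}$ by one. By (2), the new array gives the letter counts of the new words in all the old rows. If row $r$ is new, Lemma 7(b) forces the walker to reach $(r,r)$. Then $d_r=1$ and $Z_{r,j}=N_{r,j}=0$ for $j>r$, as required. We obtain a state of shape $\lambda$, and the two walks undo each other step by step. ∎

Place $n$, with sign $\sigma$, in the last box of row $r$, and repeat with the smaller state. By Lemma 8, this is a bijection from states of shape $\lambda$ to signed tableaux of shape $\lambda$.

### 2.5. Tracking the major index

Fix a state with tableau $T$. Let $\sigma_0$ be the *first* sign read by its deletion walk.

**Lemma 9.** *For $n\ge2$, the index $n-1$ is an ascent of $T$ if and only if $\sigma_0=+$.*

*Proof.* If the $s$-th site of the walk is $v_s=(a,j)$ and the current sign is $\sigma$, put $x_s=\sigma(j-a)$. Then $a+j=s+1$, $x_1=0$, and $x_{s+1}-x_s=\pm1$. Define $x'_s$ in the same way for the next walk, which removes $n-1$.

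We claim that the odd integer $x_{s+1}-x'_s$ has constant sign. A sign change between $s$ and $s+1$ would require, for some $\varepsilon=\pm1$,
$$x'_s=x_{s+2}=x_{s+1}+\varepsilon,\qquad x'_{s+1}=x'_s-\varepsilon.$$
The second walker is then at $v_{s+2}-(1,1)$, where the first walker recorded its step from $x_{s+1}$ to $x_{s+2}$. If this site is off-diagonal, the two walkers have the same sign, so the second reads that record and makes the same step $\varepsilon$. If the site is diagonal, the recorded letter is $\varepsilon$, and the second walker again makes the step $\varepsilon$. Both cases are contradictions, which proves the claim.

At $s=1$ the difference equals $\sigma_0$. For large $s$ it equals
$$\sigma(s+2-2r)-\sigma'(s+1-2r'),$$
where $(r,\sigma)$ and $(r',\sigma')$ are the rows and signs of $n$ and $n-1$. This is positive exactly in the three cases of (1). ∎

Define a statistic $I$ on words. For a diagonal word $\tau_1\cdots\tau_d$, put $I=\sum_i(i-1)\tau_i$. For a binary word $w$, put
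$$I=\#\{i<k:w_i=1,\,w_k=0\}-\#\{i<k:w_i=0,\,w_k=1\}.$$
The value of $I$ on a state is the sum over its words. This sum is finite by Lemma 7(e).

**Lemma 10.** *The deletion walk decreases $I$ by $(n-1)\sigma_0$.*

*Proof.* A $0$ at the $\sigma$ end of a binary word contributes $\sigma$ times the number of ones. A $1$ there contributes $-\sigma$ times the number of zeros.

All quantities below refer to the configuration before the walk. Put $M(a,j)=\nu_{a-1,j}-\nu_{a,j}$. Consider a step from $v=(a,j)$ to $v^+$ with sign $\sigma$. Let $\eta=1$ if the walker arrived at $v$ by a down move, and $\eta=0$ otherwise.

The word that receives the record has already lost a letter exactly when the walker turns at $v$. The step therefore decreases $I$ by $\sigma$ times the following amount.

| Step | Reading and recording | Simplified |
|---|---|---|
| right, $j>a$ | $N_{a,j}-(N_{a-1,j}-\eta)$ | $M(v^+)-(M(v)-\eta)$ |
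| down, $j\ge a+2$ | $-Z_{a,j}+(Z_{a,j-1}-1+\eta)$ | $(M(v^+)-1)-(M(v)-\eta)$ |
| down, $j=a+1$ | $-Z_{a,a+1}+(d_a-1+\eta)$ | $-(M(v)-\eta)$ |
| right, $j=a\ge2$ | $(d_a-1)-(N_{a-1,a}-1)$ | $M(v^+)$ |
| right, $j=a=1$ | $d_1-1$ | $M(v^+)+n-1$ |

The first line also covers row $1$, where $N_{0,j}=\eta=0$, and the exceptional steps in row $\ell$, where $N_{\ell,j}=0$.

Along the walk, put $\Phi(v)=0$ at diagonal sites and $\Phi(v)=M(v)-\eta$ elsewhere. Each step decreases $I$ by $\sigma(\Phi(v^+)-\Phi(v))$, and the first step contributes a further $(n-1)\sigma_0$. The sign changes only at diagonal sites, where $\Phi=0$. Also $\Phi=0$ far along the walk. The sum therefore telescopes to $(n-1)\sigma_0$. ∎

*Proof of Theorem 5.* Lemmas 9 and 10 give, by induction, $I=\binom n2-2\operatorname{maj}T$.

Fix $\nu$ and sum $q^{-I/2}$ over all choices of words. An off-diagonal site contributes $q^{-ZN/2}{Z+N\brack N}$. A diagonal site contributes
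$$\prod_{i=0}^{d-1}(q^{i/2}+q^{-i/2})=2q^{-\binom d2/2}(-q;q)_{d-1}.$$
Thus the tableaux with configuration $\nu$ have major index enumerator $2^\ell W_\nu$. In particular, $c(\nu)$ is a nonnegative integer. Summing over $\nu$ gives
$$\sum_Tq^{\operatorname{maj}T}=2^{\ell}\sum_\nu W_\nu,\tag{3}$$
and Lemma 6 completes the proof. ∎

Up to a power of $2$, the left side of (3) is the spin fake degree of Wan and Wang [WW]. So every spin fake degree of the symmetric group is unimodal as well.

## 3. Proof of Theorem 4

The code $\pi\mapsto(e_1,\dots,e_n)$ is a bijection from $\mathfrak S_n$ to the integer vectors with $0\le e_j\le j-1$. Comparing ranks among $\pi_1,\dots,\pi_{j-1}$ gives, for $i<j$,
$$\pi_i>\pi_j\iff e_j>e_i+\#\{k:i<k<j,\ \pi_k>\pi_i\}.\tag{4}$$

We may assume that some $\pi\in\mathfrak S_n$ has $\operatorname{Inv}_h\pi=J$. For $i<j\le\min(n,h(i))$, put $c_{ij}=\#\{k:i<k<j,\ (i,k)\notin J\}$. Apply (4) inductively in $j$ for each fixed $i$. It shows that $\operatorname{Inv}_h\pi=J$ if and only if, for all these pairs,
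$$e_j-e_i\ge c_{ij}+1\ \text{ when }(i,j)\in J,\qquad e_j-e_i\le c_{ij}\ \text{ when }(i,j)\notin J.$$

Add a coordinate $e_0=0$. These conditions and the bounds $0\le e_j\le j-1$ then form a system of inequalities of the form $y_j-y_i\le\gamma$, with $i,j\in\{0,\dots,n\}$. Since $h(v)\ge n$, every permutation in the class satisfies
$$\pi_v=n-e_v-\#\{k:v<k\le n,\ (v,k)\notin J\}.$$
So $\pi_v+e_v$ is constant on the class.

Let $E_r$ be the set of integer solutions with $e_0=0$ and $e_v=r$. For $s\ge r+2$, we construct an injection $E_r\times E_s\to E_{s-1}\times E_{r+1}$ that preserves the sum of the two vectors. This gives the inequalities and also excludes internal zeros. The injection is a cluster swap in the sense of Sheffield [Sh]. For order-preserving maps, the analogous inequality is due to Daykin, Daykin and Paterson, and its multivariate form to Chan and Pak [CP].

Given $(e,e')$, put $f=e+(1,\dots,1)$ and $g=e'$. Both satisfy the difference inequalities. Join $i$ and $j$ by an edge if some inequality $y_j-y_i\le\gamma$ of the system has
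$$\max(f_j,g_j)-\min(f_i,g_i)>\gamma.$$
At the two ends of an edge, $g-f$ has the same nonzero sign. Indeed, $g_j-f_i>\gamma$ forces $g_j>f_j$ and $g_i>f_i$, and the case $f_j-g_i>\gamma$ is symmetric. Since $g_v>f_v$ and $g_0<f_0$, the component $C$ of $v$ does not contain $0$.

Exchange $f$ and $g$ on $C$ to obtain $f^*$ and $g^*$. They still satisfy the inequalities, because no edge leaves $C$. Then
$$(f^*-(1,\dots,1),\ g^*)\in E_{s-1}\times E_{r+1},$$
and this pair has sum $e+e'$. The graph depends only on the unordered pairs $\{f_i,g_i\}$, so $C$ can be recovered from the image. The map is therefore injective. ∎

## 4. Proofs of Theorem 2 and Corollary 3

By (4), $j$ is a descent if and only if $e_j<e_{j+1}$. For $0\le y\le m$, let $G(y)$ be the inversion enumerator of the permutations in $\mathfrak S_m$ with descent set $S\setminus\{m\}$ and $e_m<y$. Then
$$G(0)=0,\qquad G(0)\preceq G(1)\preceq\dots\preceq G(m),\qquad G(m)\ne0.\tag{5}$$
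Write $C(d,r)=B(m+d,r)$. Since $e_n=n-\pi_n$, listing the last $d$ entries of the code gives
$$C(d,r)=\sum_{m\ge u_1\ge\dots\ge u_d=r}G(u_1)\,q^{|u|},\qquad |u|=u_1+\dots+u_d.\tag{6}$$

Gaetz and Gao observed that their conjecture does not follow formally from the strong $q$-log-concavity of $(b_k)$. We use the monotonicity in (5), together with the following classical fact.

**Transfer principle.** *On the pairs $(X,Y)$ of finite multisets of integers with $|X|>|Y|$, there is an injective map that moves one element from $X$ to $Y$.*

To see this, fix a symmetric chain decomposition of the submultisets of each finite multiset [BTK]. The multiset $X$ lies above the middle rank in the multiset sum $X+Y$. Replace it by its predecessor in its chain.

**Lemma 11.** *Let $1\le d\le d'$ and $0\le r\le r'$.*

(a) *If $d'\ge d+2$ and $0\le t\le r'-r$, then*
$$C(d,r)C(d',r')\preceq q^tC(d+1,r)C(d'-1,r').$$

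(b) *If $r'\ge r+2$ and $0\le t\le d'-d$, then*
$$C(d,r)C(d',r')\preceq q^tC(d,r+1)C(d',r'-1).$$

*Proof.* We may assume $r'\le m$, since otherwise the left sides vanish. Let $u$ and $w$ index the terms of $C(d,r)$ and $C(d',r')$ in (6). By (5), it suffices to inject the pairs $(u,w)$ into the pairs indexing the right side, in such a way that $|u|+|w|$ drops by $t$ and neither $u_1$ nor $w_1$ decreases.

(a) Let $X$ be the multiset $\{w_2-t,\dots,w_{d'-1}-t\}$. Its elements lie in the interval $L=[r'-t,\,w_1-t]\subseteq[r,m]$. Let $Y$ consist of those of $u_1,\dots,u_{d-1}$ that lie in $L$. Then $|X|=d'-2>d-1\ge|Y|$.

If the transfer moves $x$, delete a part $x+t$ from the interior of $w$ and insert a part $x$ into $u$. Both last parts and $w_1$ are unchanged, $u_1$ does not decrease, and the total drops by $t$. The interval $L$ and the parts of $u$ outside it are unchanged, so the map is injective.

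(b) First suppose $t<d'-d$. Encode $u$ by the multiset $X$ of column lengths of the partition $(m-u_d,\dots,m-u_1)$. This is a bijection onto the multisets of $m-r$ elements of $\{1,\dots,d\}$. We have $|u|=md-\sum X$, and the multiplicity of $d$ in $X$ is $m-u_1$. Encode $w$ in the same way by a multiset $X'$ of $m-r'$ elements of $\{1,\dots,d'\}$.

Let $Y$ be the multiset $\{y-t:y\in X',\ t<y\le d+t\}$. Then $|X|>|Y|$. If the transfer moves $x$, delete $x$ from $X$ and add $x+t$ to $X'$. This map is injective, because the elements of $X'$ outside $(t,d+t]$ are unchanged. The last parts become $r+1$ and $r'-1$, and the total drops by $t$. The part $u_1$ does not decrease, and $w_1$ is unchanged because $x+t<d'$.

For $t=d'-d$ we argue differently. Let $R(s,p)$ be the sum of $q^{z_1+\dots+z_t}$ over the sequences $s=z_0\ge z_1\ge\dots\ge z_t=p$. Then
$$C(d',r')=\sum_{s\ge r'}C(d,s)R(s,r'),\qquad R(s,r')=q^tR(s-1,r'-1).$$
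Theorem 4, with $h(i)=i+1$ and $v=n=m+d$, gives $C(d,r)C(d,s)\preceq C(d,r+1)C(d,s-1)$ for all $s\ge r'$. Multiplying by $R(s,r')$ and summing over $s$ proves the claim. ∎

*Proof of Theorem 2.* Apply Lemma 11(b) $\beta$ times, and then Lemma 11(a) $\alpha$ times. Each application of (b) allows any exponent from $0$ to $n'-n$. Each application of (a) allows any exponent from $0$ to $r'-r-2\beta$. The sums of these exponents cover the stated range.

For sharpness, take $S=\{m\}$ and $1\le r\le r'\le m$. Then $G(y)=1$ for $y\ge1$, so $C(d,r)$ has lowest degree $dr$ and highest degree $m(d-1)+r$. Comparing highest degrees in the inequality forces $t\ge0$. Comparing lowest degrees forces the stated upper bound. ∎

*Proof of Corollary 3.* For $\pi\in\mathfrak S_{m+k}$, the condition $\pi_{m+k}\le m$ says that $e_{m+k}\ge k$. Appending the code entry $k$ gives
$$q^ka_k=B(m+k+1,k),$$
which also holds for $k=0$. Apply Theorem 2 with $(n,r)=(m+k,k-1)$, $(n',r')=(m+l+2,l+1)$ and $\alpha=\beta=1$, and cancel $q^{k+l}$. There are no internal zeros, since (5) and (6) show that $a_k\ne0$ exactly when $1\le k\le m$.

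Finally, $D_S(n,q)=B(n+1,0)\ne0$ for $n>m$. The last assertion is therefore the case $r=r'=\beta=0$, $\alpha=1$ of Theorem 2. ∎
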